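\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\hat p}
\newcommand{\om}{\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\Kt}{\tilde K}

\title[Light cone integrals and continuation criteria]{Light cone integrals and continuation criteria for the 3D relativistic Vlasov--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luk and Strain proved that a solution of the three-dimensional relativistic Vlasov--Maxwell system, not necessarily of compact momentum support, continues as long as $\|p_0^\theta f\|_{L^q_xL^1_p}$ is bounded for some $2<q\le\infty$ and $\theta>2/q$. We give a short, self-contained proof that uses neither Strichartz estimates nor propagation of higher moments. The energy gained by a particle is bounded by one application of the Cauchy--Schwarz inequality and an explicit formula for the composition of two light cone integrals. We also reprove the first criterion of Luk and Strain, on which their theorem depends, without pointwise estimates of second derivatives. The only momentum moment we need is the initial energy.
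\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the relativistic Vlasov--Maxwell system
\begin{gather}
\partial_tf+\ph\cdot\nabla_xf+(E+\ph\times B)\cdot\nabla_pf=0,\label{vlasov}\\
\partial_tE=\nabla_x\times B-j,\qquad \partial_tB=-\nabla_x\times E,\label{maxwell}\\
\nabla_x\cdot E=\rho,\qquad\nabla_x\cdot B=0.\label{constraints}
\end{gather}
The unknowns are a density $f(t,x,p)\ge0$ and fields $E(t,x)$, $B(t,x)$, with $x,p\in\R^3$, and
\[
p_0=\sqrt{1+|p|^2},\qquad \ph=\frac p{p_0},\qquad \rho=4\pi\int f\,dp,\qquad j=4\pi\int\ph f\,dp .
\]
The characteristics of \eqref{vlasov} solve $\dot X=\hat V$, $\dot V=E(t,X)+\hat V\times B(t,X)$. Along each of them the particle energy $V_0=\sqrt{1+|V|^2}$ satisfies
\begin{equation}\label{work}
\dot V_0=\hat V\cdot E(t,X).
\end{equation}

\subsection{Notation}
Put $K=(E,B)$ and $\Kt=E+\ph\times B$, and let $(f_0,K_0)$ be the initial data. A gradient without subscript is taken in $(x,p)$. With $w=p_0^{3/2}\log(1+p_0)$, set
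\[
\|g\|_{H^k_w}^2=\sum_{|\alpha|\le k}\|w\,\partial_{x,p}^\alpha g\|_{L^2(\R^6)}^2 .
\]
We call the data \emph{admissible} if they satisfy \eqref{constraints}, if $0\le f_0\in H^4_w\cap C^1$ and $K_0\in H^4$, and if for every $R>0$
\begin{equation}\label{data}
\sup_x\int p_0^3\,F_R(x,p)\,dp<\infty,\qquad
F_R(x,p):=\sup_{|x'-x|+|p'-p|\le R}(f_0+|\nabla f_0|)(x',p').
\end{equation}
Throughout, $T_*<\infty$. A \emph{solution on $[0,T_*)$} belongs to $L^\infty([0,T];H^4_w\times H^4)$ for each $T<T_*$. It \emph{continues past $T_*$} if it has a unique extension in $L^\infty([0,T_*+\epsilon];H^4_w\times H^4)$ for some $\epsilon>0$.

Given a vertex $(t,x)$ and $0<|y|\le t$, we write $r=|y|$, $\om=y/r$ and $[g]=g(t-r,x+y,p)$. The main objects of the proof are
\begin{gather*}
W_mh(t,x)=\int_{|y|\le t}\frac{[h]}{r^m}\,dy\quad(m=1,2),\qquad
\sigma(t,x)=\sup_{|\om|=1}\int\frac{f(t,x,p)}{p_0+p\cdot\om}\,dp,\\
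P(T)=2+\sup\{V_0(t)-V_0(0):\ 0\le t\le T,\ (X,V)\text{ a characteristic}\}.
\end{gather*}
Constants in $\ls$ may depend on the data, on $T_*$, on fixed exponents, and on the quantity assumed finite in the result being proved. They do not depend on $T<T_*$. The conjugate exponent of $q$ is $q'$.

\subsection{Main results}
For compactly supported $f_0$, Glassey and Strauss \cite{GS} showed that a solution persists while its momentum support is bounded. Later criteria were stated in terms of
\[
M_{\theta,q}=\|p_0^\theta f\|_{L^\infty([0,T_*);L^q_xL^1_p)} .
\]
Still with compact support, finiteness of $M_{\theta,q}$ suffices for $\theta>4/q$, $q\ge6$ (Pallard \cite{P1}), for $\theta=0$, $q=\infty$ (Sospedra-Alfonso and Illner \cite{SI}), and for $\theta=0$, $q=6$ (Pallard \cite{P2}). Kunze \cite{Ku} showed that $\sigma\in L^\infty_tL^2_x$ suffices, and Patel \cite{Pa} obtained $\theta>\frac{18}{5q}-1$ for $1\le q\le2$. A recent preprint \cite{OAI} proves global existence for smooth data with $f_0$ compactly supported, by a much longer argument. Its statement does not cover the data considered here, and we do not use it.

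Without compact support, Luk and Strain \cite{LS} proved two criteria. Their main theorem is the second, and its proof relies on the first. We prove both, in the following form.

\begin{theorem}\label{thm1}
Admissible data have a unique local solution. A solution on $[0,T_*)$ with admissible data continues past $T_*$ if $\sup_{T<T_*}P(T)<\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $(f,K)$ be a solution on $[0,T_*)$ with admissible data and $\iint p_0f_0\,dp\,dx<\infty$. If $M_{\theta,q}<\infty$ for some $2<q\le\infty$ and $\theta>2/q$, then the solution continues past $T_*$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.4 and 1.9 of \cite{LS}. The data in \cite{LS} lie in $H^4_w\times H^4$ and satisfy \eqref{data}. They obey two further bounds of the same type, one of which makes $\nabla^2f_0$ bounded, so they are admissible. Theorem 1.4 there assumes that the integral of $|K|$ along characteristics is uniformly bounded, which bounds $P$ by \eqref{work}. Theorem 1.9 there assumes that all moments of $f_0$ are finite.
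\end{remark}

The same argument covers the remaining values of $q$.

\begin{corollary}\label{cor}
Theorem \ref{thm2} also holds for $1\le q\le2$ and $\theta>4/q-1$.
\end{corollary}

This includes the range $\theta>8/q-3$ of \cite[Corollary 1.11]{LS}. It was obtained in \cite{Ku} for compactly supported data, and in \cite{Pa} for $q=1$ without compact support.

\subsection{Strategy of proof}

\subsubsection{The second criterion}
The proof in \cite{LS} combines Strichartz estimates with an inequality for high moments of $f$, and then returns to the characteristics. The refinements in \cite{Ku,Pa} also use Strichartz estimates, together with smoothing estimates for $W_2$. Here we estimate $P$ directly.

The Glassey--Strauss decomposition gives
\begin{equation}\label{intro}
|K|\ls1+W_2\sigma+W_1(|K|\sigma).
\end{equation}
In the work $\hat V\cdot E$, the last term carries an extra factor $J^{1/2}$, where $J=1+\hat V\cdot\om$. By the Cauchy--Schwarz inequality,
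\[
\int\frac{J^{1/2}}r\,[|K|\sigma]\,dy\le(W_2|K|)^{1/2}\Big(\int J\,[|K|\sigma^2]\,dy\Big)^{1/2}.
\]
Now $J$ is the Jacobian with which the backward cones of a trajectory sweep out spacetime. After integration in time, the second factor is therefore controlled by $\|K\|_{L^2}^{1/2}\|\sigma\|_{L^4}$. In the first factor we insert \eqref{intro}. The operators $W_2W_1$ and $W_2W_2$ have explicit kernels with only a logarithmic singularity on the cone, so H\"older's inequality bounds $W_2|K|$ pointwise. The result is
\[
P\ls\big(1+\|\sigma\|_{L^\infty_tL^4_x}\big)\big(1+\|\sigma\|_{L^\infty_tL^\nu_x}\big)^{1/2}\qquad\text{for every }\nu>2 .
\]
If $M_{\theta,q}<\infty$, the right side is at most $CP^\lambda$ with $\lambda<1$.

Several ingredients are due to others. The change of variables along a trajectory is Pallard's \cite{P1}, and so is the use of the orthogonality that produces $J^{1/2}$ \cite{P2}. The use of \eqref{work} follows \cite{SI}. The quantity $\sigma$ and the form \eqref{intro} are taken from Kunze \cite{Ku}, who also substitutes the decomposition into itself. The composition formula is a relative of the classical fact that $W_1W_1$ has a bounded kernel \cite{R}. What is new, as far as we know, is the splitting above and the pointwise bound for $W_2|K|$.

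\subsubsection{The first criterion}
We bound $\nabla_xK$ by the truncated integration by parts of \cite{GS}, and we dominate $f$ by a translate-independent envelope as in \cite{LS}. Two changes shorten the argument. We integrate in $\om$ before $p$, so that crude bounds on the derivatives of the kernels suffice. We also close the $H^4$ estimate with Moser's product inequality on unit cubes, which removes the $C^2$ estimates for the fields and the characteristics.

\subsection{Outline of the paper}
Section \ref{s:cons} collects facts about characteristics and energy, and Section \ref{s:local} treats local existence. Section \ref{s:GS} derives the decomposition of the fields, and Section \ref{s:first} proves Theorem \ref{thm1}. Sections \ref{s:cone} and \ref{s:second} contain the main argument and prove Theorem \ref{thm2} and Corollary \ref{cor}. Beyond textbook facts on linear wave and transport equations and Sobolev embedding, the only result quoted without proof is Moser's inequality \eqref{moser}.

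\section{Characteristics and conservation laws}\label{s:cons}

Since $w^{-1}\in L^2(\R^3)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{j}
\|j\|_{H^k}\ls\|f\|_{H^k_w}.
\end{equation}
Let $(f,K)$ be a solution on $[0,T_*)$ with admissible data, and let $T<T_*$. By \eqref{maxwell}, $K\in C([0,T];H^3)$. Thus $K$ and $\nabla_xK$ are bounded and continuous on $[0,T]\times\R^3$, and $P(T)<\infty$. The vector field $Z=(\ph,\Kt)$ on $\R^6$ is divergence free, and $|\nabla Z|\ls1+|K|+|\nabla_xK|$. Its flow is $C^1$ and preserves measure, and $f$ is constant along it. In particular $0\le f\in C^1$.

We have $F_R(x,p)\le F_{R+1}(x,p')$ for $|p'-p|\le1$. Integrating in $p'$ and using \eqref{data} gives
\begin{equation}\label{decay}
f_0\le F_R\le C_R\,p_0^{-3}.
\end{equation}

\begin{lemma}\label{envelope}
Suppose that $K$ is bounded on $[0,T)\times\R^3$, where $T\le T_*$. There is $R$, depending only on $T_*$ and this bound, such that $F=F_R$ satisfies
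\[
f(t,x+y,p+v)\le F(x,p),\qquad|\nabla f(t,x+y,p+v)|\le\mathcal B(t)F(x,p)
\]
for $t<T$, $|y|\le T_*+2$ and $|v|\le2$. Here
\[
\mathcal B(t)=\exp\Big(C\int_0^t\big(1+\|K\|_{L^\infty}+\|\nabla_xK\|_{L^\infty}\big)\,ds\Big).
\]
\end{lemma}

\begin{proof}
The function $f(t)$ is $f_0$ composed with the flow from time $t$ to time $0$. This map moves points by at most $T_*(1+2\sup|K|)$. By Gronwall's inequality its derivative is at most $\mathcal B(t)$.
\end{proof}

\begin{lemma}\label{energy}
If $\iint p_0f_0\,dp\,dx<\infty$, then $\frac12\|K(t)\|_{L^2}^2+4\pi\iint p_0f\,dp\,dx$ is constant.
\end{lemma}

\begin{proof}
By \eqref{maxwell}, the first term has derivative $-\int j\cdot E\,dx$. The second equals $4\pi\iint V_0(t)f_0$, integrated over the initial points of the characteristics. By \eqref{work} its derivative is $\int j\cdot E\,dx$.
\end{proof}

\section{Local existence}\label{s:local}

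This section is a standard energy argument, included for completeness. Its implicit constants are absolute. Let $K\in C([0,T];L^2)\cap L^\infty([0,T];H^4)$ be given, and let $L=\partial_t+Z\cdot\nabla$. The flow preserves measure and $|\nabla_pw|\ls w$. Hence Duhamel's formula along the flow, applied to $wg$, gives
\begin{equation}\label{basic}
\|wg(t)\|_{L^2}\le\|wg(0)\|_{L^2}+\int_0^t\big(\|wLg\|_{L^2}+C\|K\|_{L^\infty}\|wg\|_{L^2}\big)\,ds
\end{equation}
whenever $wg,\,wLg\in L^\infty_tL^2$. Suppose that $Lf=0$ and $f\in L^\infty_tH^4_w$. Apply \eqref{basic} to $\partial^\alpha f$ for $|\alpha|\le4$. All derivatives of $\ph$ are bounded, so the Leibniz rule yields
\begin{equation}\label{H4}
\|f(t)\|_{H^4_w}\ls\|f_0\|_{H^4_w}+\int_0^t\big((1+\|K\|_{L^\infty})\|f\|_{H^4_w}+\mathcal Q\big)\,ds,
\end{equation}
where
\[
\mathcal Q=\sum_{i,l\ge1,\ i+l\le5}\big\|w\,|\nabla_x^iK|\,|\nabla^lf|\big\|_{L^2(\R^6)} .
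\]
In each term either $i\le2$ or $l\le2$. The embedding $H^2_x\subset L^\infty_x$ therefore gives
\begin{equation}\label{crude}
\sum_{l\le2}\|w\nabla^lf\|_{L^\infty_xL^2_p}\ls\|f\|_{H^4_w},\qquad\mathcal Q\ls\|K\|_{H^4}\|f\|_{H^4_w}.
\end{equation}
The homogeneous evolution \eqref{maxwell} is unitary on $H^k$. By \eqref{j}, a solution of \eqref{maxwell} with the current of $f$ satisfies
\begin{equation}\label{KH}
\|K(t)\|_{H^k}\le\|K_0\|_{H^k}+C\int_0^t\|f\|_{H^k_w}\,ds .
\end{equation}

\begin{proposition}\label{local}
Let the data satisfy \eqref{constraints} and $\|f_0\|_{H^4_w}+\|K_0\|_{H^4}\le A$. There is a solution in $L^\infty([0,T];H^4_w\times H^4)$ with $T=T(A)>0$. Solutions in this class are unique on any interval. Consequently, a solution bounded in $H^4_w\times H^4$ on $[0,T_*)$ continues past $T_*$.
\end{proposition}

\begin{proof}
Let $T\le1$, and let $\mathcal K$ be the closed subset of $C([0,T];L^2)$ on which $\sup_t\|K(t)\|_{H^4}\le A+1$. For $K\in\mathcal K$, solve $Lf=0$ with datum $f_0$. By \eqref{H4}, \eqref{crude} and Gronwall's inequality, $\|f(t)\|_{H^4_w}\le C_A$. (This holds first for $K$ mollified in $x$ and $f_0\in C_c^\infty$, and then in general by weak compactness.) Let $K'$ solve \eqref{maxwell} with datum $K_0$ and the current of $f$. By \eqref{KH}, $K'\in\mathcal K$ if $T$ is small in terms of $A$.

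For two fields $K_1,K_2\in\mathcal K$ we have $L_1(f_1-f_2)=(\Kt_2-\Kt_1)\cdot\nabla_pf_2$. Then \eqref{basic}, \eqref{crude} and \eqref{KH} with $k=0$ give
\[
\sup_t\|K_1'-K_2'\|_{L^2}\le CT\sup_t\|w(f_1-f_2)\|_{L^2}\le C_AT^2\sup_t\|K_1-K_2\|_{L^2}.
\]
So $K\mapsto K'$ is a contraction for small $T$. Its fixed point solves \eqref{vlasov} and \eqref{maxwell}. The constraints propagate because \eqref{vlasov} implies $\partial_t\rho+\nabla_x\cdot j=0$. The same difference estimate, on successive short intervals, proves uniqueness. For the last assertion, restart the solution at a time close to $T_*$.
\end{proof}

\section{The Glassey--Strauss decomposition}\label{s:GS}

From now on $(f,K)$ is a solution on $[0,T_*)$ with admissible data. For $|\om|=1$, put $p^\perp=p-(p\cdot\om)\om$ and
\[
d=1+\ph\cdot\om,\qquad\kappa=p_0d=p_0+p\cdot\om,\qquad a=\frac{\om+\ph}d=\om+\frac{p^\perp}\kappa .
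\]

\subsection{The kernels}
Since $p_0-|p|=(p_0+|p|)^{-1}$ and $|\ph|<1$, we have
\begin{equation}\label{elem}
\frac1{2p_0}\le\kappa\le2p_0,\qquad|\om+\ph|^2\le2d\le4\kappa^2,\qquad|a|\le2p_0 .
\end{equation}
Integration in the polar angle gives
\begin{equation}\label{sphere}
\int_{S^2}\frac{d\om}{\kappa^2}=4\pi,\qquad\int_{S^2}\frac{d\om}\kappa=\frac{4\pi}{|p|}\log(p_0+|p|).
\end{equation}
Let $\nabla_pa$ denote the matrix $(\partial_{p_j}a_i)$.

\begin{lemma}\label{kernels}
The range of $\nabla_pa$ is orthogonal to $\om$. Let $k$ be an entry of $\kappa^{-2}(\om+\ph)$ or of $\nabla_pa$, multiplied by a fixed polynomial in $(\om,\ph)$. Then
\[
|k|\ls\kappa^{-1},\qquad|\nabla_{\om,p}k|\ls p_0\kappa^{-2}.
\]
\end{lemma}

\begin{proof}
The first claim follows by differentiating $\om\cdot a=1$ in $p$. Next,
\[
\kappa^2\,\nabla_pa=\kappa(I-\om\otimes\om)-p^\perp\otimes(\om+\ph).
\]
Since $|p^\perp|\le p_0|\om+\ph|$, \eqref{elem} gives $|p^\perp||\om+\ph|\le2\kappa$ and $|\om+\ph|\le2\kappa$. Thus in every case $k=n/\kappa^2$ with $|n|\ls\kappa$. Also $|\nabla_{\om,p}n|+|\nabla_{\om,p}\kappa|\ls p_0$, and both bounds follow.
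\end{proof}

\subsection{Decomposition of $K$}
Let $S=\partial_t+\ph\cdot\nabla_x$, so that \eqref{vlasov} reads $Sf=-\nabla_p\cdot(\Kt f)$. For $g\in C^1$, the chain rule gives
\begin{equation}\label{ST}
[\nabla_xg]=\nabla_y[g]+\om[\partial_tg],\qquad[\partial_tg]=d^{-1}\big([Sg]-\ph\cdot\nabla_y[g]\big).
\end{equation}

\begin{proposition}[Glassey--Strauss \cite{GS}]\label{rep}
We have $K=K_D+K_T+K_S$, where $|K_D|+|\nabla_xK_D|\ls1$ and
\[
E_T=-\int_{|y|\le t}\int\frac{\om+\ph}{r^2\kappa^2}\,[f]\,dp\,dy,\qquad
E_S=-\int_{|y|\le t}\int\frac{(\nabla_pa)[\Kt f]}r\,dp\,dy .
\]
The terms $B_T$ and $B_S$ are obtained by applying $-\om\times$ to these integrands.
\end{proposition}

\begin{proof}
Lemma \ref{envelope} and \eqref{data}, applied on a compact time interval, justify the following computations. Let $D=\nabla_x+\ph\,\partial_t$. Maxwell's equations imply
\[
(\partial_t^2-\Delta)E=-4\pi\int Df\,dp,\qquad(\partial_t^2-\Delta)B=-4\pi\int\ph\times Df\,dp .
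\]
By Kirchhoff's formula, $E$ is a free wave plus $-\iint r^{-1}[Df]\,dp\,dy$. By \eqref{ST},
\[
[Df]=\nabla_y[f]-a\,\ph\cdot\nabla_y[f]-a\,\nabla_p\cdot[\Kt f].
\]
Integrating the last term by parts in $p$ gives $E_S$. We integrate the other two by parts in $y$. From $\ph\cdot\nabla_y\om=(\om+\ph-d\,\om)/r$ and $\ph\cdot\nabla_y(rd)=d-p_0^{-2}$ we get
\[
\nabla_y\frac1r-\ph\cdot\nabla_y\frac ar=-\frac{\om+\ph}{r^2\kappa^2}.
\]
This gives $E_T$. There is no contribution from $y=0$, and the boundary term at $r=t$ is
\[
-t\int_{S^2}\int\big(\om-(\ph\cdot\om)a\big)f_0(x+t\om,p)\,dp\,d\om .
\]
This term and its $x$-gradient are bounded, by \eqref{elem} and \eqref{data}. The free wave has data in $H^4\times H^3$, so it is bounded in $H^4\subset W^{1,\infty}$ on $[0,T_*]$. These two terms form $E_D$.

For $B$, apply $\ph\times$ before integrating by parts. Then use $\ph\times(\om+\ph)=-\om\times(\om+\ph)$ and $\ph\times a=-\om\times a$.
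\end{proof}

\begin{proposition}\label{pointwise}
For every $v\in\R^3$ with $|v|\le1$,
\begin{align}
|K|&\ls1+W_2\sigma+W_1(|K|\sigma),\label{Kbound}\\
|v\cdot E|&\ls1+W_2\sigma+\int_{|y|\le t}\frac{(1+v\cdot\om)^{1/2}}r\,[|K|\sigma]\,dy.\label{Ebound}
\end{align}
\end{proposition}

\begin{proof}
Insert the bound $|k|\ls\kappa^{-1}$ into Proposition \ref{rep}. For \eqref{Ebound}, the integrand of $E_S$ is orthogonal to $\om$. In its scalar product with $v$ we may thus replace $v$ by $v+\om$, and $|v+\om|^2\le2(1+v\cdot\om)$.
\end{proof}

\subsection{A bound for $\sigma$}
The next lemma takes the place of compact momentum support. Fix $T<T_*$ and write $P=P(T)$. Define $\sigma_1$ and $\sigma_2$ like $\sigma$, with the integral restricted to $p_0\le2P$ and to $p_0>2P$ respectively. Then $\sigma\le\sigma_1+\sigma_2$.

\begin{lemma}\label{sigma}
On $[0,T]\times\R^3$ we have $\sigma_1\ls P^2\log P$ and $\sigma_2\ls1$.
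\end{lemma}

\begin{proof}
A characteristic with energy $p_0>2P$ at a time $t\le T$ had initial energy at least $p_0/2$. So \eqref{decay} gives $f\ls p_0^{-3}$ for $p_0>2P$, and $f\ls1$ everywhere. Now use polar coordinates in $p$ and the second formula in \eqref{sphere}. We get $\sigma_1\ls\int_0^{2P}s\log(2+s)\,ds$ and $\sigma_2\ls\int_1^\infty s^{-2}\log(2+s)\,ds$.
\end{proof}

\section{Proof of the first continuation criterion (Theorem \ref{thm1})}\label{s:first}

Assume that $P(T)\ls1$ for $T<T_*$. By Proposition \ref{local}, it suffices to bound $(f,K)$ in $H^4_w\times H^4$.

Lemma \ref{sigma} gives $\sigma\ls1$, so \eqref{Kbound} gives $\|K(t)\|_{L^\infty}\ls1+\int_0^t\|K\|_{L^\infty}\,ds$. Hence $|K|\ls1$. Lemma \ref{envelope} now holds on all of $[0,T_*)$ with a single function $F$. In particular $|j|\ls1$.

\begin{proposition}\label{lip}
The function $N(t)=\|\nabla_xK(t)\|_{L^\infty}$ is bounded on $[0,T_*)$.
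\end{proposition}

\begin{proof}
Each component of $K_T+K_S$ is a finite sum of terms
\[
I=\int_{|y|\le t}\int r^{-m}k\,[g]\,dp\,dy,\qquad g=hf .
\]
Here $k$ is as in Lemma \ref{kernels}, and either $m=2$ and $h=1$, or $m=1$ and $h$ is a component of $K$. In both cases $|h|\ls1$ and, by \eqref{maxwell}, $|\nabla_xh|+|Sh|\ls1+N$. The gradient $\nabla_xI$ is the same integral with $[\nabla_xg]$ in place of $[g]$. We split it at $r=\delta:=t/\mathcal B(t)$.

For $r\le\delta$ we use $|k|\ls p_0$ and $|[\nabla_xg]|\ls(\mathcal B(t)+N(t-r))F(x,p)$. This region contributes at most $C(\delta\mathcal B(t)+\int_0^tN\,ds)$.

For $\delta\le r\le t$, \eqref{ST} gives
\[
[\nabla_xg]=\nabla_y[g]-\frac\om d\,\ph\cdot\nabla_y[g]-\frac\om d\,\nabla_p\cdot[\Kt g]+\frac\om d\,[fSh].
\]
We integrate by parts, in $y$ in the first two terms and in $p$ in the third. By Lemma \ref{kernels} and \eqref{elem}, the functions $k$ and $k/d$ and their $(\om,p)$-gradients are $O(p_0^3\kappa^{-2})$. Moreover $[f]\le F(x,p)$, which does not depend on $y$. By \eqref{sphere} and \eqref{data},
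\[
\int\!\!\int_{S^2}p_0^3\kappa^{-2}F(x,p)\,d\om\,dp=4\pi\int p_0^3F(x,p)\,dp\ls1 .
\]
It remains to count powers of $r$. The boundary terms at $r=\delta$ and $r=t$ are $O(\delta^{2-m}+t^{2-m})=O(1)$. The interior terms from the $y$-integration are bounded by a multiple of $\int_\delta^tr^{1-m}\,dr\ls1+\log(t/\delta)$. The last two terms are bounded by a multiple of $\int_\delta^tr^{2-m}(1+N(t-r))\,dr$. Altogether,
\[
N(t)\ls1+\log\mathcal B(t)+\int_0^tN\,ds\ls1+\int_0^tN\,ds,
\]
and Gronwall's inequality applies.
\end{proof}

It follows that $\mathcal B\ls1$. We now use Moser's inequality: on a unit cube $Q\subset\R^6$, for $u,v\in H^3(Q)\cap L^\infty(Q)$ and $|\beta|+|\gamma|\le3$,
\begin{equation}\label{moser}
\|\partial^\beta u\,\partial^\gamma v\|_{L^2(Q)}\le C\big(\|u\|_{L^\infty(Q)}\|v\|_{H^3(Q)}+\|u\|_{H^3(Q)}\|v\|_{L^\infty(Q)}\big).
\end{equation}
See \cite[Chapter 13, Proposition 3.6]{T} for the whole space. The version on a cube follows by the extension theorem \cite[Chapter VI, Theorem 5]{St}.

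Take $u=\nabla_xK$ and $v=\nabla f$. The weight $w$ is comparable to a constant on $Q$, uniformly in $Q$. By Lemma \ref{envelope}, $\|\nabla f\|_{L^\infty(Q)}\ls F(x,p)$ for every $(x,p)\in Q$. Thus each term of $\mathcal Q$ satisfies
\[
\big\|w\,|\nabla_x^iK|\,|\nabla^lf|\big\|_{L^2(Q)}^2\ls\sum_{n\le4}\int_Qw^2\big(|\nabla^nf|^2+F^2|\nabla_x^nK|^2\big)\,dp\,dx .
\]
By \eqref{decay}, $w^2F^2\ls p_0^3F$. Summing over a tiling of $\R^6$ and using \eqref{data}, we obtain
\[
\mathcal Q\ls\|f\|_{H^4_w}+\|K\|_{H^4}.
\]
Now \eqref{H4}, \eqref{KH} and Gronwall's inequality bound $\|f\|_{H^4_w}+\|K\|_{H^4}$ on $[0,T_*)$. This proves Theorem \ref{thm1}.\qed

\section{Light cone estimates}\label{s:cone}

In this section $T\le T_*$, and $h\ge0$ is a measurable function on $[0,T]\times\R^3$. The first lemma goes back to Pallard \cite{P1}.

\begin{lemma}\label{sweep}
Let $X\in C^1([0,T];\R^3)$ with $|\dot X|<1$, and put $J=1+\dot X(t)\cdot\om$. Then
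\begin{gather}
\int_0^T\!\!\int_{|y|\le t}J\,h(t-r,X(t)+y)\,dy\,dt\le\|h\|_{L^1([0,T]\times\R^3)},\label{flux}\\
\int_0^TW_2h(t,X(t))\,dt\ls\|h\|_{L^4([0,T]\times\R^3)}.\label{L4}
\end{gather}
\end{lemma}

\begin{proof}
The map $(t,y)\mapsto(s,z)=(t-|y|,X(t)+y)$ has Jacobian determinant $J$ for $y\ne0$. It is injective because $t\mapsto t-|z-X(t)|$ is strictly increasing. This proves \eqref{flux}. By H\"older's inequality and \eqref{flux} for $h^4$, the left side of \eqref{L4} is at most
\[
\|h\|_{L^4}\Big(\int_0^T\!\!\int_{|y|\le t}J^{-1/3}r^{-8/3}\,dy\,dt\Big)^{3/4}.
\]
The last integral is bounded, since $\int_{S^2}J^{-1/3}\,d\om\le2\pi\int_{-1}^1(1-|u|)^{-1/3}\,du$.
\end{proof}

\begin{lemma}\label{compose}
Let $m=1$ and $b>1$, or $m=2$ and $b>3/2$. Then, at every point of $[0,T]\times\R^3$,
\[
W_2W_mh\ls\|h\|_{L^\infty([0,T];L^b)} .
\]
\end{lemma}

\begin{proof}
By definition,
\[
W_2W_mh(t,x)=\iint_{|y|+|z-y|\le t}\frac{h(t-|y|-|z-y|,\,x+z)}{|y|^2\,|z-y|^m}\,dy\,dz .
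\]
For fixed $z\ne0$, use the variables $r=|y|$ and $\tau=|y|+|z-y|$, and integrate out the angle about the axis $z$. By the law of cosines,
\[
dy=\frac{2\pi}{|z|}\,r(\tau-r)\,dr\,d\tau\qquad\text{on}\qquad\tau\ge|z|,\quad|2r-\tau|\le|z| .
\]
For $m=1,2$ we have
\[
\int_{(\tau-|z|)/2}^{(\tau+|z|)/2}\frac{dr}{r(\tau-r)^{m-1}}=\frac m{\tau^{m-1}}\log\frac{\tau+|z|}{\tau-|z|}.
\]
Therefore
\[
W_2W_mh(t,x)=2\pi m\int_0^t\frac{d\tau}{\tau^m}\int\Lambda\Big(\frac z\tau\Big)h(t-\tau,x+z)\,dz,\qquad
\Lambda(z)=\frac{\mathbf 1_{|z|<1}}{|z|}\log\frac{1+|z|}{1-|z|}.
\]
The function $\Lambda$ is bounded near $0$ and has a logarithmic singularity at $|z|=1$. Hence $\Lambda\in L^{b'}$, because $b'<\infty$. H\"older's inequality in $z$ leaves the integral $\int_0^t\tau^{3/b'-m}\,d\tau$, which converges for the stated $b$.
\end{proof}

\section{Proof of the second continuation criterion (Theorem \ref{thm2})}\label{s:second}

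Assume that $\iint p_0f_0\,dp\,dx<\infty$. Fix $T<T_*$, and write
\[
P=P(T),\qquad\Sigma_\nu=1+\|\sigma\|_{L^\infty([0,T];L^\nu)}.
\]
By Theorem \ref{thm1}, it suffices to bound $P$ independently of $T$. From Lemma \ref{energy}, the inequality $\kappa^{-1}\le2p_0$ and Lemma \ref{sigma}, we have
\begin{equation}\label{known}
\|K(t)\|_{L^2}\ls1,\qquad\Sigma_1\ls1,\qquad\Sigma_\infty\ls P^2\log P .
\end{equation}

\subsection{The energy gained by a particle}

\begin{proposition}\label{main}
For every $2<\nu<\infty$ we have $P\ls\Sigma_4\,\Sigma_\nu^{1/2}$.
\end{proposition}

\begin{proof}
Let $1/b=1/2+1/\nu$. Then $b>1$, and $\|K\sigma\|_{L^b}\le\|K\|_{L^2}\|\sigma\|_{L^\nu}$. Apply $W_2$ to \eqref{Kbound} and use Lemma \ref{compose}. On $[0,T]\times\R^3$ this gives
\begin{equation}\label{W2K}
W_2|K|\ls1+W_2W_2\sigma+W_2W_1(|K|\sigma)\ls\Sigma_\nu .
\end{equation}
Let $(X,V)$ be a characteristic, and let $J=1+\hat V(t)\cdot\om$. We use \eqref{Ebound} at the vertex $(t,X(t))$ with $v=\hat V(t)$. By \eqref{work}, the Cauchy--Schwarz inequality in $y$, and \eqref{W2K},
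\[
|\dot V_0(t)|\ls1+W_2\sigma(t,X(t))+\Sigma_\nu^{1/2}\Big(\int_{|y|\le t}J\,[|K|\sigma^2]\,dy\Big)^{1/2}.
\]
Integrate over $[0,T]$. The Cauchy--Schwarz inequality in $t$ and Lemma \ref{sweep} give
\[
\int_0^T|\dot V_0|\,dt\ls\Sigma_4+\Sigma_\nu^{1/2}\Big(\int_0^T\!\!\int|K|\sigma^2\,dx\,dt\Big)^{1/2}\ls\Sigma_\nu^{1/2}\,\Sigma_4 .
\]
The last step uses $\int|K|\sigma^2\,dx\le\|K\|_{L^2}\|\sigma\|_{L^4}^2$. Take the supremum over all characteristics.
\end{proof}

\subsection{Conclusion of the proof}
Let $M_{\theta,q}<\infty$ with $2<q\le\infty$ and $\theta>2/q$. Decreasing $\theta$ if necessary, we may assume that $\theta\le1$. Then $\sigma_1\le2(2P)^{1-\theta}\int p_0^\theta f\,dp$. Also $\sigma_2$ is bounded in $L^1\cap L^\infty$, by \eqref{known} and Lemma \ref{sigma}. Hence $\Sigma_q\ls P^{1-\theta}$. Interpolation with $\Sigma_1\ls1$ gives
\begin{equation}\label{interp}
\Sigma_\nu\ls P^{(1-\theta)q'(1-1/\nu)}\qquad(1\le\nu\le q).
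\end{equation}
We insert this in Proposition \ref{main} with $\nu$ close to $2$. For every $\epsilon>0$ we obtain $P\le C_\epsilon P^{\lambda+\epsilon}$, with $\lambda$ as follows.

If $q\ge4$, then \eqref{interp} applies to $\Sigma_4$ as well. Since $\theta>1/q$,
\[
\lambda=(1-\theta)q'\Big(\frac34+\frac14\Big)<1 .
\]
If $2<q<4$, we use $\Sigma_4\ls\Sigma_q^{q/4}\Sigma_\infty^{1-q/4}$ and \eqref{known}. Since $q'<q$ and $\theta q>2$,
\[
\lambda=(1-\theta)\frac{q+q'}4+2-\frac q2\le(1-\theta)\frac q2+2-\frac q2=2-\frac{\theta q}2<1 .
\]
In both cases, choosing $\epsilon<1-\lambda$ bounds the finite number $P(T)$ independently of $T$. Theorem \ref{thm2} now follows from Theorem \ref{thm1}.\qed

\begin{remark}
The proof needs only $\lambda<1$. The conclusion of Theorem \ref{thm2} therefore holds in the larger range $\theta>1/q$ for $4\le q\le\infty$, and $\theta>1-2(q-1)(q-2)/q^2$ for $2<q<4$.
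\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $c$ with $2/q<c<\min\{(\theta+1)/2,\,4/q\}$. Then $c>1$. As in \cite{Ku,Pa}, H\"older's inequality and the boundedness of $f$ give
\[
\int\frac f\kappa\,dp\ls\Big(\int p_0^\theta f\,dp\Big)^{1/c}\Big(\int p_0^{-\theta c'/c}\kappa^{-c'}\,dp\Big)^{1/c'}.
\]
The last integral does not depend on $\om$. It is finite because $\int_{S^2}\kappa^{-c'}\,d\om\ls p_0^{c'-2}$ and $\theta>2c-1$. Thus $\Sigma_\nu\ls1$ for $\nu=cq\in(2,4)$. Proposition \ref{main} and \eqref{known} now give
\[
P\ls\Sigma_4\ls(P^2\log P)^{1-\nu/4}.
\]
Since $\nu>2$, this bounds $P$, and Theorem \ref{thm1} applies.
\end{proof}

\end{document}
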